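\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introdef}[introtheorem]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{examplesn}{Examples}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mf}{\mathfrak}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
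\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{The growth of the height in composita of fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Weil height has to grow with the degree in a composite of maximal orders of linearly disjoint number fields of degree at most $d$. The exponential height is at least a power of the logarithm of the degree, and we show that the best exponent is $\frac12+\frac{2}{(d-1)(d+2)}$. This solves a problem of Man, Technau, Widmer and Yatsyna, and removes their hypothesis that the degrees are prime. We also find the asymptotically optimal form of the theorem of Bombieri and Zannier on abelian extensions of bounded exponent, over any number field. Both results follow from one inequality: a number that depends on many independent fields is, in height, no smaller than a random walk that takes a shortest step in each of them.

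The proofs combine initial subspaces and Pl\"ucker coordinates, trace norms of commutators, inclusion matrices, squarefree discriminants and tame ramification.
\end{abstract}

\maketitle

\section{Introduction}

What does it cost, in height, for an algebraic number to involve $n$ unrelated number fields? The obvious way to involve all of them is to add up one small integer from each. The conjugates of such a sum are the endpoints of a random walk, so its size is about $\sqrt n$ times the length of a step. But there are many other candidates: products of units, for example, or a quotient of two sums that happens to be integral. We show that, for fields of bounded degree, none of these beats the random walk by a power of $n$. This settles the rate of growth in two theorems on the Northcott property.

\subsection*{Heights and the Northcott property}

We write $h$ for the absolute logarithmic Weil height and $H=\exp h$. A set of algebraic numbers has the \emph{Northcott property} if its subsets of bounded height are finite. For a number field $K$, let $K^{(d)}$ be the compositum of all extensions of $K$ of degree at most $d$, and $K^{(d)}_{\ab}$ the maximal abelian subextension of $K^{(d)}/K$. Bombieri and Zannier \cite{BZ} proved that $K^{(d)}_{\ab}$ has the Northcott property, and asked whether $K^{(d)}$ has it. We do not answer that question, which is open for $d\geq3$; see \cite{Widmer} for a criterion in terms of ramification and \cite{Kala} for recent work.

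\subsection*{Composite rings}

Let $L_0\subseteq\overline\Q$ be a field and $K_1,K_2,\dots$ number fields of degree at most $d$, such that the family $L_0,K_1,K_2,\dots$ is linearly disjoint over $\Q$. With a view to $\Q^{(3)}$, Man, Technau, Widmer and Yatsyna \cite{MTWY} studied the composite ring
\begin{equation}\label{defR}
\mathcal R\coloneqq\OO_{L_0}\prod_{i\geq1}\OO_{K_i}.
\end{equation}
Assuming that all the degrees $[K_i:\Q]$ are prime, they proved in \cite[Theorem 1]{MTWY} that
\[
H(\alpha)\geq c_d\,(\log[L_0(\alpha):L_0])^{1/d^3}\qquad(\alpha\in\mathcal R).
\]
A sum of radicals shows that, for prime $d$, the exponent $1/d^3$ cannot be raised beyond $1.01+1/d$. They remark that neither bound is optimal, and pose the problem of finding the sharp exponent, which they leave open even for $L_0=\Q$ and $d=2$. Our first result is that the answer is
\[
\vartheta(d)\coloneqq\frac12+\frac{2}{(d-1)(d+2)}.
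\]

\begin{introtheorem}\label{mainR}
Let $d\geq2$.
\begin{enumerate}
\item For $0<\varepsilon<1/2$ there is $c=c(d,\varepsilon)>0$ such that, for every ring \eqref{defR} and every $\alpha\in\mathcal R$,
\[
H(\alpha)\geq c\,(\log[L_0(\alpha):L_0])^{\vartheta(d)-\varepsilon}.
\]
\item There are linearly disjoint number fields $K_1,K_2,\dots$ of degree $d$, and numbers $\alpha_n\in\OO_{K_1}\cdots\OO_{K_n}$ of degree $d^n$, such that for $n\geq 2$
\[
H(\alpha_n)\ll n\sqrt{\log n}\ \text{ if }d=2,\qquad H(\alpha_n)\ll_d n^{\vartheta(d)}\ \text{ if }d\geq3.
\]
For $d\geq3$, the compositum of the $K_i$ is linearly disjoint from $\Q^{\ab}$.
\end{enumerate}
\end{introtheorem}

Thus $\vartheta(d)$ is sharp for $L_0=\Q$, and, if $d\geq3$, for every abelian $L_0$, such as $\Q^{(2)}$. If only prime degrees are allowed, the sharp exponent is $\vartheta(q)$, with $q$ the largest prime up to $d$. Table \ref{tab} lists some values.

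\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
$d$ & 2 & 3 & 4 & 5 & 7\\ \midrule
lower bound in \cite[Theorem 1]{MTWY} & $1/8$ & $1/27$ & -- & $1/125$ & $1/343$\\
sharp exponent $\vartheta(d)$ & $1$ & $7/10$ & $11/18$ & $4/7$ & $29/54$\\ \bottomrule
\end{tabular}
\medskip
\caption{Exponents for composita of fields of degree $d$.}\label{tab}
\end{table}

There is no condition on the subfields of the $K_i$ in Theorem \ref{mainR}. Numbers of bounded degree over a field with the Northcott property again have that property \cite[Theorem 2.1]{DZ}. Hence \emph{if $L_0$ has the Northcott property, then so does $\mathcal R$}. In \cite[Corollary 1]{MTWY} this was proven when the steps of the tower $(L_0K_1\cdots K_n)_n$ have no intermediate fields.

\subsection*{Abelian extensions}

For $K^{(d)}_{\ab}$ we can treat all elements of the field, integral or not. Put $e\coloneqq\operatorname{lcm}(1,\dots,d)$, identify $\Lambda\coloneqq\Gal(K(\mu_e)/K)$ with a subgroup of $(\Z/e)^*$, and define
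\[
\beta=\beta(K,d)\coloneqq\min_{0<u<e}\ \frac1{\#\Lambda}\sum_{a\in\Lambda}\Big\{\frac{au}{e}\Big\},
\]
where $u$ is an integer and the braces denote the fractional part.

\begin{introtheorem}\label{mainBZ}
For every number field $K$ and every $d\geq2$,
\[
\min\big\{h(\alpha)\colon\alpha\in K^{(d)}_{\ab},\ [K(\alpha):K]\geq D\big\}\sim\Big(\frac12+\frac{\beta}{[K:\Q]}\Big)\log\log D\quad\text{as }D\to+\infty.
\]
\end{introtheorem}

\begin{examplesn}\mbox{ }
\begin{enumerate}
\item If $d=2$, or if $K$ has a real place, then $-1\in\Lambda$ and $\beta=1/2$. In particular, the constant is $1$ for $K=\Q$ and all $d$. For comparison, the discriminant inequality of Silverman \cite{Silverman}, applied at the largest ramified prime, gives the lower bound $(1/4-o(1))\log\log D$ in $\Q^{(2)}$.
\item If $\mu_e\subset K$, then $\beta=1/e$. For $K=\Q(\sqrt{-3})$ and $d=3$ the constant is $7/12$.
\end{enumerate}
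\end{examplesn}

\subsection*{The random walk bound}

In both theorems the answer is a sum of two terms. The second measures the length of a step. The first is the diffusion exponent $1/2$, familiar from the Mahler measure of a linear form (see, e.g., \cite{RVTV}). The following set-up makes this precise.

\begin{introdef}\label{defset}
Fix a number field $k$ and an integer $d\geq2$. Let $F,K_1,\dots,K_N$ be finite extensions of $k$, linearly disjoint over $k$, with $2\leq d_i\coloneqq[K_i:k]\leq d$. Put $L\coloneqq FK_1\cdots K_N$ and $R\coloneqq\OO_F\OO_{K_1}\cdots\OO_{K_N}$.
\begin{enumerate}
\item An element $\alpha\in L$ is \emph{admissible} if $\alpha\in R$, or if $R=\OO_L$.
\item It \emph{depends on} $K_i$ if it is not in the compositum of $F$ and the $K_j$ with $j\neq i$.
\item The \emph{spread} of $K_i$ is $\lambda(K_i)\coloneqq\inf_\theta\max_{\sigma,\tau}|\sigma\theta-\tau\theta|$, where $\theta$ runs over $\OO_{K_i}\setminus k$, and $\sigma,\tau$ over the pairs of complex embeddings of $K_i$ that agree on $k$.
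\end{enumerate}
\end{introdef}

\begin{introtheorem}\label{mainRW}
For $\kappa,\varepsilon>0$ there is $n_0=n_0(k,d,\kappa,\varepsilon)$ with the following property. If $n\geq n_0$, and $\alpha$ is admissible and depends on at least $n$ fields $K_i$ with $\lambda(K_i)\geq n^\kappa$, then
\[
h(\alpha)\geq\Big(\frac12+\kappa-\varepsilon\Big)\log n.
\]
\end{introtheorem}

For the proof, we regard the conjugates of $\alpha$ as a function on a product of $n$ finite sets, and attach to it a number $\delta$, the average amount by which multiplication by $\alpha$ raises the degree of a polynomial. In Section \ref{secdet}, the product formula for a Pl\"ucker coordinate of the graph of $\alpha$ shows that $\delta$ is bounded if $h(\alpha)\ll\log n$. By the results of Section \ref{secfun}, a function with bounded $\delta$ is smooth: changing one variable typically changes its value by a proportion $n^{-1/2+o(1)}$. In Section \ref{secRW} we iterate this to see that, on a random block of boundedly many variables, $\alpha$ is very nearly a sum of functions of one variable. We then apply the product formula a second time, to that block, where the smoothness supplies the term $\frac12\log n$.

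Several ingredients have a history. Estimating heights by degeneration along a filtration goes back to Faltings and W\"ustholz \cite{FW}, and, in terms of monomials, to Evertse and Ferretti \cite{EF}. Our filtration is that of Hoeffding \cite{Hoeffding}, and counting dimensions of multiples of polynomials of low degree is a device of Smolensky \cite{Smolensky}. The smoothness statement is akin to the bounds for the sensitivity of polynomial threshold functions conjectured by Gotsman and Linial \cite{GL} and proven, up to logarithms, by Kane \cite{Kane}. We cannot use those bounds, because we do not know that $\alpha$ is a polynomial of bounded degree.

Theorems \ref{mainR} and \ref{mainBZ} are deduced in Sections \ref{secR} and \ref{secBZ}, and Section \ref{open} lists some remaining questions.

\section{Functions on product sets}\label{secfun}

\subsection{The shift of a function}

Let $\Omega=\prod_{i\in I}\Omega_i$ be a finite product of sets of sizes $2\leq d_i\leq d$, with the uniform probability measure. Let $V_t\subseteq L^2(\Omega)$ be the span of the functions that depend on at most $t$ coordinates, and $\Pi_t$ the orthogonal projection onto $V_t$. We identify a function with the operator of multiplication by it.

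\begin{definition}
The \emph{shift} of $f\colon\Omega\to\Cc$ is
\[
\delta(f)\coloneqq\frac1{\#\Omega}\sum_{t\geq0}\rk\big((1-\Pi_t)f\,\Pi_t\big)=\frac1{\#\Omega}\sum_{t\geq0}\big(\dim V_t-\dim\{g\in V_t\colon fg\in V_t\}\big).
\]
Its \emph{oscillation} in direction $i$ is $\osc_if(\omega)\coloneqq\max|f(\omega')-f(\omega)|$, the maximum being over the $\omega'$ that agree with $\omega$ outside $i$.
\end{definition}

Clearly $0\leq\delta(f)\leq\#I$ and $\delta(f+g)\leq\delta(f)+\delta(g)$. Since $\Pi_t$ is a real symmetric matrix and $f$ is a diagonal one, we also have $\delta(\bar f)=\delta(f)$ and
\begin{equation}\label{commrank}
\sum_{t\geq0}\rk[\Pi_t,f]=2\,\delta(f)\,\#\Omega.
\end{equation}

\subsection{Bounded shift implies smoothness}

\begin{proposition}\label{smooth}
Let $\#I=n$, $B\geq1$, and let $q\geq2$ be an even integer. Suppose that $\delta(f)\leq B$. Then for $r>0$ and $0<\rho\leq1$, a uniformly random pair $(\omega,i)\in\Omega\times I$ satisfies
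\[
|f(\omega)|\leq r\quad\text{and}\quad\osc_if(\omega)>\rho r
\]
with probability $O_{d,q}(B\rho^{-1}n^{-1/2+1/q})$.
\end{proposition}

\begin{proof}
The real and imaginary parts of $f$ have shift at most $2B$, so we may assume that $f$ is real, and after scaling that $r=1$. Put $u\coloneqq(f-\sqrt{-1})^{-1}$. Then $|u|\leq1$, and $[\Pi_t,u]=-u[\Pi_t,f]u$ has the same rank as $[\Pi_t,f]$.

Let $E_i$ be the operator of averaging over the $i$-th coordinate. The $E_i$ are commuting orthogonal projections, and
\[
M\coloneqq\sum_{i\in I}(1-E_i)=\sum_{t=0}^{n-1}(1-\Pi_t),
\]
because both sides act as $t$ on $V_t\cap V_{t-1}^\perp$. Consider $X\coloneqq[M,u]$. Its entry at $(\omega,\omega')$ has absolute value $|u(\omega)-u(\omega')|/d_i$ if $\omega$ and $\omega'$ differ exactly in the coordinate $i$, and it vanishes if they do not differ in exactly one coordinate. Write $\|\cdot\|_p$ for the Schatten norms with respect to the normalized trace $\tau=\tr/\#\Omega$. Each $[\Pi_t,u]$ has operator norm at most $2$, so by \eqref{commrank},
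\[
\|X\|_1\leq4B\quad\text{and}\quad\|X\|_\infty\leq2n.
\]
Hence $\|X\|_{q'}\leq\|X\|_1^{1-1/q}\|X\|_\infty^{1/q}\leq4B(2n)^{1/q}$, where $q'$ is conjugate to $q$.

Let $Z$ be obtained from $X$ by dividing each non-zero entry by its absolute value. Each diagonal entry of $(ZZ^*)^{q/2}$ is at most the number of closed walks of length $q$ from a given point of $\Omega$, where a step changes one coordinate. Such a walk changes at most $q/2$ different coordinates, so there are at most $n^{q/2}(qd)^q$ of them. Thus $\|Z\|_q\leq qd\sqrt n$, and H\"older's inequality gives
\[
\frac1d\sum_{i\in I}\E(\osc_iu)\leq\tau(XZ^*)\leq4B(2n)^{1/q}\,qd\sqrt n.
\]
Finally, if $|f(\omega)|\leq1$ and $s\coloneqq|f(\omega')-f(\omega)|>\rho$, then
\[
|u(\omega')-u(\omega)|\geq\frac{s}{2(2+s)}\geq\frac\rho6,
\]
and the result follows from Markov's inequality.
\end{proof}

\subsection{The shift of a nearly additive function}

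Fix a base point $o\in\Omega$. For $y\in\Omega$ with $y_i\neq o_i$, let $y^{(i)}$ be the point obtained from $y$ by resetting the $i$-th coordinate to $o_i$.

\begin{proposition}\label{additive}
Let $\#I=b$. There is $\eta_0=\eta_0(d,b)>0$ with the following property. Suppose that for every $i$ there are $c_i>0$ and $z_i\colon\Omega_i\setminus\{o_i\}\to\Cc$ with $\max|z_i|=1$, such that
\[
|f(y)-f(y^{(i)})-c_iz_i(y_i)|\leq\eta_0c_i\quad\text{whenever }y_i\neq o_i.
\]
Then $\delta(f)\geq1-\sqrt{d/b}$.
\end{proposition}

\begin{proof}
Call $\{i\colon x_i\neq o_i\}$ the support of $x\in\Omega$, and its size the level of $x$. Let $e_x$ be the indicator function of the set of points that agree with $x$ on the support of $x$. The $e_x$ of level at most $t$ form a basis of $V_t$. The functions $g\in V_t$ that vanish at all levels below $t$ are therefore the sums $\sum g(x)e_x$ over the $x$ of level $t$, with arbitrary values $g(x)$. For such $g$ and for $y$ of level $t+1$, we have $g(y)=\sum_ig(y^{(i)})$, summed over the support of $y$. If also $fg\in V_t$, the same holds for $fg$, so that
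\[
(Wg)(y)\coloneqq\sum_i\big(f(y)-f(y^{(i)})\big)\,g(y^{(i)})=0.
\]
This formula defines an operator $W$ on $\Cc^\Omega$ that raises the level by one. We have shown that the rank of $(1-\Pi_t)f\,\Pi_t$ is at least that of the block of $W$ from level $t$ to level $t+1$. Hence $\delta(f)\geq\rk W/\#\Omega$.

Conjugate $W$ by the diagonal matrix whose entry at $x$ is the product of the $c_i$ over the support of $x$. The result is, entry by entry, within $\eta_0$ of the operator $W_z$ given by $(W_zg)(y)=\sum_iz_i(y_i)g(y^{(i)})$. The possible $z$ form a compact set and the rank is lower semicontinuous. So it suffices to prove that $\dim\ker W_z\leq\sqrt{d/b}\,\#\Omega$ for all $z$.

Now $W_z=\sum_iU_i$, where $U_i$ acts on the $i$-th factor of $\bigotimes\Cc^{\Omega_i}$ as a nilpotent operator of rank one. Split that factor into a Jordan block of size $2$ and $d_i-2$ blocks of size $1$. Then $W_z$ becomes a direct sum of up operators on Boolean lattices. Inclusion matrices have full rank in characteristic zero \cite{Gottlieb}, so the up operator on the subsets of an $m$-set has a kernel of dimension $\binom{m}{\lfloor m/2\rfloor}\leq2^m/\sqrt{m+1}$. Consequently $\dim\ker W_z/\#\Omega\leq\E(m+1)^{-1/2}$, where $m$ counts the successes in $b$ independent trials with probabilities $2/d_i$. We conclude by the Cauchy--Schwarz inequality and
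\[
\E\,\frac1{m+1}=\int_0^1\prod_i\Big(1-\frac{2x}{d_i}\Big)\,\mathrm dx\leq\int_0^\infty\exp\Big(-\frac{2bx}{d}\Big)\,\mathrm dx=\frac d{2b}.\qedhere
\]
\end{proof}

\section{The height and the shift}\label{secdet}

In this section we work in the setting of Definition \ref{defset}, with $\alpha$ admissible. The constants $C_1,C_2,C_3$ depend only on $k$ and $d$.

\subsection{Reduced bases}

\begin{notation}
For $I\subseteq\{1,\dots,N\}$, let $F_I$ be the compositum of $F$ and the $K_i$ with $i\notin I$. Put $D_I\coloneqq[L:F_I]$ and $R_I\coloneqq\OO_{F_I}\prod_{i\in I}\OO_{K_i}\supseteq R$. Given an embedding $v\colon F_I\to\Cc$, let $\Omega_i$ be the set of complex embeddings of $K_i$ that agree with $v$ on $k$. The extensions of $v$ to $L$ form the set $\Omega_I=\prod_{i\in I}\Omega_i$, on which $\alpha$ defines a function $\alpha_v$. We write $\E_v$ for the average over $v$.

The subspace $V_t$ of $L^2(\Omega_I)=L\otimes_{F_I,v}\Cc$ is defined over $F_I$. Hence $\delta_I\coloneqq\delta(\alpha_v)$ does not depend on $v$.

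For a fractional ideal $\mf a$ of a number field of degree $m$, put $\nu(\mf a)\coloneqq(\log\Nm\mf a)/m$; this is invariant under field extension. Let $h_\infty$ be the average of $\log^+|\alpha|$ over the complex embeddings of $L$, and $h_0\coloneqq h(\alpha)-h_\infty$.
\end{notation}

Let $\mf a\coloneqq\{x\in R_I\colon\alpha x\in R_I\}$, and let $\mf n\subseteq\OO_{F_I}$ be the index ideal of $\mf a$ in $R_I$. If $\alpha\in R$, then $\mf a=R_I$ and $h_0=0$. If $R=\OO_L$, then $\mf a$ is the denominator ideal of $\alpha$ and $\mf n$ is its norm to $F_I$. In both cases,
\begin{equation}\label{denom}
\nu(\mf n)=D_Ih_0\quad\text{and}\quad\mf n\alpha\subseteq R_I.
\end{equation}
This is our only use of admissibility.

Any complete flag of $k$-subspaces of $K_i$ that starts with $k$ has an adapted basis $\theta_{i,0}=1,\theta_{i,1},\dots,\theta_{i,d_i-1}$ such that $\OO_{K_i}=\bigoplus_a\mf c_{i,a}\theta_{i,a}$, for fractional ideals $\mf c_{i,a}$ of $k$ with $\mf c_{i,0}=\OO_k$. For an embedding $v$ of $k$, let $\ell_{i,a,v}$ be the distance in $L^2(\Omega_i)$ from $\theta_{i,a}$ to the span of its predecessors, and put
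\[
w_{i,a}\coloneqq\nu(\mf c_{i,a})+\E_v\log\ell_{i,a,v}.
\]
This is minus the normalized Arakelov degree of the $a$-th graded piece of $\OO_{K_i}$, and $w_{i,0}=0$.

\begin{lemma}\label{reduced}
The flag can be chosen so that $w_{i,1}\geq\log\lambda(K_i)-C_1$, and $w_{i,a+1}\geq w_{i,a}-C_1$ for $1\leq a\leq d_i-2$.
\end{lemma}

\begin{proof}
Choose the subspaces one after the other, each time making $w_{i,a}$ minimal. Apply Minkowski's theorem to the subquotient of rank two whose graded pieces have indices $a$ and $a+1$. It gives $w_{i,a}\leq\frac12(w_{i,a}+w_{i,a+1})+O(1)$. Applied to the piece of index $1$, it gives an element of $\OO_{K_i}\setminus k$ whose distance to the constants is $O(\exp w_{i,1})$ for every $v$. Hence $\lambda(K_i)\ll\exp w_{i,1}$.
\end{proof}

We fix such bases. A first consequence is that a non-zero oscillation is seldom very small.

\begin{lemma}\label{notsmall}
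If $\alpha$ depends on $K_i$ and $\log\lambda(K_i)\geq dC_1$, then the average of $\log^+(1/\osc_i\alpha)$ over the embeddings of $L$ is at most $d\,h(\alpha)$.
\end{lemma}

\begin{proof}
Take $I=\{i\}$ and write $\alpha=x_0\theta_{i,0}+\dots+x_a\theta_{i,a}$ over $F_I$, with $x_a\neq0$ and $a\geq1$. The number $\varphi_v\coloneqq|v(x_a)|\,\ell_{i,a,v}$ is the distance from $\alpha_v$ to a subspace that contains the constants. So $\varphi_v\leq\max|\alpha_v|$, and $\varphi_v\leq\osc_i\alpha_v$ everywhere on $\Omega_i$. The first inequality gives $\E_v\log^+\varphi_v\leq dh_\infty$. By \eqref{denom} we have $\mf nx_a\subseteq\mf c_{i,a}\OO_{F_I}$, so $\E_v\log\varphi_v\geq w_{i,a}-dh_0\geq-dh_0$. Subtracting, we find $\E_v\log^+(1/\varphi_v)\leq d\,h(\alpha)$.
\end{proof}

\subsection{The leading Pl\"ucker coordinate of the graph}

Fix $I$ and write $D=D_I$. For a multi-index $\jj=(j_i)_{i\in I}$ with $0\leq j_i<d_i$, let $|\jj|$ be the number of non-zero entries. Put $\theta_\jj\coloneqq\prod\theta_{i,j_i}$, and define $\mf c_\jj$ and $\ell_{\jj,v}$ in the same way. Then $R_I=\bigoplus\mf c_\jj\OO_{F_I}\theta_\jj$, and the $\theta_\jj$ with $|\jj|\leq t$ span $V_t$. Gram--Schmidt orthogonalization in each factor gives an orthonormal product basis $u_\jj$ of $L^2(\Omega_I)$, such that $\theta_\jj-\ell_{\jj,v}u_\jj$ is a combination of the $u_{\jj'}$ with $\jj'\neq\jj$ and $\jj'\leq\jj$ in every entry.

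The $F_I$-space $L\oplus L$ has a basis of \emph{monomials} $(\jj,s)$ with $s\in\{1,2\}$, namely $\theta_\jj$ in the $s$-th summand. Order them first by $|\jj|$, then lexicographically by $\jj$, and then by $s$. Consider the graph
\[
\Gamma\coloneqq\{(x,\alpha x)\colon x\in L\},
\]
and let $\LL$ be the set of leading (that is, largest) monomials of its non-zero elements. Then $\#\LL=D$. Write the $D$ vectors $(u_\jj,\alpha_vu_\jj)$ as columns, using the basis $(u_{\jj'})$ in both summands. Let $\Delta_v$ be the minor of this $2D\times D$ matrix with rows indexed by $\LL$.

\begin{proposition}\label{det}
If $\lambda(K_i)\geq\lambda$ for all $i\in I$, then
\begin{equation}\label{detlow}
\delta_I\,(\log\lambda-C_2)\leq h_0+\frac1D\,\E_v\log|\Delta_v|.
\end{equation}
Moreover, for every $v$,
\begin{equation}\label{detup}
\frac1D\log|\Delta_v|\leq1+\frac1D\sum_{\omega\in\Omega_I}\log^+|\alpha_v(\omega)|.
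\end{equation}
In particular, $\delta_I\,(\log\lambda-C_2)\leq h(\alpha)+1$.
\end{proposition}

\begin{proof}
The Gram determinant of the columns is $\prod_\omega(1+|\alpha_v(\omega)|^2)$, which gives \eqref{detup}. We prove \eqref{detlow} in three steps. Put
\[
\mu_{i,a}\coloneqq\#\{(\jj,s)\in\LL\colon j_i=a\}-D/d_i\quad\text{and}\quad T_{i,a}\coloneqq\sum_{a'\geq a}\mu_{i,a'},
\]
so that $T_{i,0}=0$.

\emph{Step 1: the product formula.} Let $p\in F_I$ be the coordinate at $\LL$ of $\xi\coloneqq\bigwedge_\jj(\theta_\jj,\alpha\theta_\jj)$, in the basis of monomials. The space $\Gamma$ has a basis whose elements are the monomials in $\LL$ plus smaller terms. So $p\neq0$, and $\xi$ is $\pm p$ times the exterior product of this basis. The change from $\theta_\jj$ to $u_\jj$ is triangular for our order, and therefore
\[
|v(p)|\prod_{(\jj,s)\in\LL}\ell_{\jj,v}=|\Delta_v|\prod_\jj\ell_{\jj,v}.
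\]
The module $\{(x,\alpha x)\colon x\in\mf a\}$ lies in $R_I\oplus R_I$, and its top exterior power is $\mf n\prod_\jj\mf c_\jj\cdot\xi$. Hence $p\,\mf n\prod_\jj\mf c_\jj\subseteq\prod_{(\jj,s)\in\LL}\mf c_\jj\,\OO_{F_I}$. Taking norms and using \eqref{denom}, we find
\begin{equation}\label{step1}
Dh_0+\E_v\log|\Delta_v|\geq\sum_{i,a}w_{i,a}\mu_{i,a}=\sum_i\sum_{a\geq1}(w_{i,a}-w_{i,a-1})\,T_{i,a}.
\end{equation}

\emph{Step 2: we have $0\leq T_{i,a}\leq aT_{i,1}$ for $a\geq1$.} Extend scalars along some $v$; this does not change $\LL$. Choose $B\subseteq\Omega_i$ of size $d_i-a$ such that the functions supported on $B$ form a complement to the span of $\theta_{i,0},\dots,\theta_{i,a-1}$. The elements of $\Gamma\otimes\Cc$ that are supported on $\{\omega_i\in B\}$ form a space of dimension $(d_i-a)D/d_i$. Take such an element, and collect its terms with given $s$ and given entries of $\jj$ outside $i$. They form a function on $\Omega_i$ supported on $B$, which, if non-zero, involves some $\theta_{i,a'}$ with $a'\geq a$. So all leading monomials of this space have $j_i\geq a$, and $T_{i,a}\geq0$.

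Next, let $\gamma\in\Gamma$ have leading monomial $(\jj,s)$ with $j_i=0$, and consider $\theta_{i,a}\gamma\in\Gamma$. A term of $\gamma$ with $j'_i\neq0$ contributes only monomials with at most $|\jj'|\leq|\jj|$ non-zero entries. In the terms with $j'_i=0$, that entry is replaced by $a$, which preserves their order. So the leading monomial of $\theta_{i,a}\gamma$ is $(\jj,s)$ with $j_i$ replaced by $a$. It follows that $\mu_{i,a}\geq\mu_{i,0}=-T_{i,1}$ for all $a$, and $T_{i,a}=-\sum_{a'<a}\mu_{i,a'}\leq aT_{i,1}$.

\emph{Step 3: conclusion.} The number of $(\jj,s)\in\LL$ with $|\jj|\leq t$ is the dimension of $\{g\in V_t\colon\alpha_vg\in V_t\}$. Therefore
\[
\sum_iT_{i,1}=\sum_{(\jj,s)\in\LL}|\jj|-\sum_\jj|\jj|=D\,\delta_I.
\]
By Step 2 and Lemma \ref{reduced}, the inner sum on the right of \eqref{step1} is at least $(\log\lambda-C_1-C_3)T_{i,1}$, with $C_3=d^2C_1$. This proves \eqref{detlow} with $C_2=C_1+C_3$.
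\end{proof}

\begin{remark}
It is essential that the constants do not depend on $\#I$. The bases $\theta_{i,a}$ are only approximately orthogonal, and a loss of $O(1)$ for each field would make the result useless. Step 2 is what makes the total loss proportional to $\delta_I$.
\end{remark}

\section{Restriction to a random block; proof of Theorem \ref{mainRW}}\label{secRW}

\subsection{Choice of parameters}

Let $I$ be a set of $n$ indices as in the theorem. We may assume that $h(\alpha)\leq A\log n$, where $A\coloneqq\kappa+1$. Fix $0<\eta<1/2$. Then fix an integer $b\geq d/\eta^2$, an even integer $q\geq2/\eta$, and $T\geq b$ such that $(bd+1)A/T\leq\eta/2$. Put
\[
\rho\coloneqq n^{-1/2+\eta}.
\]
In this section, $n$ is large, and implied constants depend only on $k,d,\kappa$ and these choices. By Proposition \ref{det},
\begin{equation}\label{bounded}
\delta_{I'}=O(1)\quad\text{for all }I'\subseteq I.
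\end{equation}

Let $o$ be an embedding of $L$, let $J\subseteq I$, and let $v$ be the restriction of $o$ to $F_J$, so that $o\in\Omega_J$. For $y\in\Omega_J$ and $S\subseteq J$, let $y|S$ be the point that agrees with $y$ on $S$ and with $o$ elsewhere. Define the mixed differences
\[
g_S(y)\coloneqq\sum_{S'\subseteq S}(-1)^{\#S-\#S'}\alpha_v(y|S').
\]
Then $\alpha_v=\sum_{S\subseteq J}g_S$. The function $g_S$ depends only on the coordinates in $S$, and it vanishes if $y_i=o_i$ for some $i\in S$.

\subsection{Finding a good block}

\begin{lemma}\label{block}
There is $J\subseteq I$ of size $b$ such that a proportion at least $1-\eta$ of the embeddings $o$ of $L$ has the following properties:
\begin{enumerate}
\item[(a)] $|o(\alpha)|\leq n^T$;
\item[(b)] $c_i\coloneqq\max|g_{\{i\}}|\geq n^{-T}$ for all $i\in J$;
\item[(c)] if $S\subseteq J$, $i\in J\setminus S$ and $|g_S(y)|\leq n^T$, then $|g_{S\cup\{i\}}(y)|\leq\rho\max\{|g_S(y)|,n^{-T}\}$.
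\end{enumerate}
\end{lemma}

\begin{proof}
Choose $o$, and an ordered $b$-tuple $J$ of distinct elements of $I$, independently and uniformly at random. By Markov's inequality, (a) fails with probability at most $A/T$. Since $c_i=\osc_i\alpha(o)$, Lemma \ref{notsmall} shows that (b) fails with probability at most $bdA/T$.

For (c), fix the positions of $S$ and of $i$ in the tuple. Condition on the entries in the positions of $S$, and on the restriction of $o$ to $F_{I'}$, where $I'\coloneqq I\setminus S$. Also fix the coordinates of $y$ in $S$. There are $O(1)$ choices for the positions and these coordinates. The remaining part $\omega\in\Omega_{I'}$ of $o$ and the index $i\in I'$ are still uniform and independent. We have $g_S(y)=f(\omega)$, where $f$ is a signed sum of $2^{\#S}$ functions $\alpha_{v'}$, for embeddings $v'$ of $F_{I'}$ that agree on $k$. So $\delta(f)=O(1)$ by \eqref{bounded}. Furthermore, $|g_{S\cup\{i\}}(y)|\leq\osc_if(\omega)$.

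If (c) fails, then $|f(\omega)|\leq r$ and $\osc_if(\omega)>\rho r/2$ for some power of two $r\in[n^{-T},2n^T]$. There are $O(\log n)$ such $r$. By Proposition \ref{smooth}, this has probability $O(n^{1/q-\eta}\log n)=o(1)$.

So all three properties hold with probability at least $1-\eta$, and some $J$ does at least as well as the average.
\end{proof}

\subsection{The determinant of the block}

Fix such a $J$. Call an embedding $v$ of $F_J$ \emph{good} if it has an extension $o$ with properties (a)--(c). The proportion of good $v$ is at least $1-\eta$. Consider one of them, and put $m\coloneqq\max\{1,|o(\alpha)|\}$. Since $n^{-T}\leq\rho^b$, properties (a) and (c) give, by induction on $\#S$,
\begin{equation}\label{allorders}
|g_S|\leq\rho^{\#S}m\quad\text{for all }S\subseteq J.
\end{equation}
Starting the induction from $\{i\}$ and using (b), we also get
\begin{equation}\label{firstorder}
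|g_S|\leq\rho\,c_i\quad\text{if }i\in S\text{ and }\#S\geq2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainRW}]
We have $\alpha_v(y)-\alpha_v(y^{(i)})=\sum_{S\ni i}g_S(y)$. By \eqref{firstorder}, Proposition \ref{additive} applies with $z_i=g_{\{i\}}/c_i$ as soon as $2^b\rho\leq\eta_0$. Hence
\begin{equation}\label{deltaJ}
1-\eta\leq\delta_J\leq b.
\end{equation}

Next we estimate the minor $\Delta_v$ attached to $J$, for good $v$; write $D=D_J\leq d^b$. The inner product $\langle g_Su_\jj,u_{\jj'}\rangle$ vanishes unless $\jj$ and $\jj'$ agree outside $S$, and in that case $\#S\geq|\jj'|-|\jj|$. By \eqref{allorders}, the entry of our matrix in row $(\jj',s)$ and column $\jj$ therefore has absolute value at most $2^bm\,\rho^{|\jj'|-|\jj|}$. (For $s=1$ the entries are those of the identity matrix.) In each term of the Leibniz expansion the exponents of $\rho$ add up to $D\delta_J$, by Step 3 in the proof of Proposition \ref{det}. Thus
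\[
|\Delta_v|\leq D!\,(2^bm)^D\rho^{D\delta_J}.
\]
Also, $|\alpha_v-o(\alpha)|\leq2^b\rho m$, so $\max\{1,|\alpha_v|\}\geq m/2$ on all of $\Omega_J$. For good $v$, we can therefore improve \eqref{detup} to
\[
\frac1D\log|\Delta_v|\leq\frac1D\sum_{\omega\in\Omega_J}\log^+|\alpha_v(\omega)|+\delta_J\log\rho+O(1).
\]
Insert this into \eqref{detlow}, with $\lambda=n^\kappa$, and use \eqref{detup} for the other $v$. With \eqref{deltaJ}, we obtain
\[
h(\alpha)\geq(1-\eta)\Big(\kappa+(1-\eta)\Big(\frac12-\eta\Big)\Big)\log n-O(1).
\]
It remains to take $\eta$ small in terms of $\kappa$ and $\varepsilon$.
\end{proof}

\section{Counting fields of small spread; proof of Theorem \ref{mainR}}\label{secR}

In this section $k=\Q$ and $s\coloneqq2+3+\dots+d=(d-1)(d+2)/2$, so that $\vartheta(d)=1/2+1/s$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{mainR}\textup{(1)}]
Discard the $K_i$ that equal $\Q$. Let $X\geq1$. If $\lambda(K_i)<X$, there is $\theta_i\in\OO_{K_i}\setminus\Z$ whose conjugates are within $X$ of each other. After translation by an integer, their mean lies in $[0,1)$. The minimal polynomial $x^m+a_1x^{m-1}+\dots+a_m$ of $\theta_i$ then has $m\leq d$, $|a_1|<d$ and $a_j\ll_dX^j$. The $\theta_i$ are distinct, by linear disjointness. So only $O_d(X^s)$ of the fields have spread less than $X$.

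An element $\alpha\in\mathcal R$ lies in $\OO_F\OO_{K_1}\cdots\OO_{K_N}$ for some $N$ and some number field $F\subseteq L_0$. Suppose that it depends on exactly $n'$ of the $K_i$. Expanding in a product basis shows that it lies in the compositum of $F$ with those fields, so $\log[L_0(\alpha):L_0]\leq n'\log d$. If $n'$ is large in terms of $d$ and $\varepsilon$, at least $n\coloneqq\lfloor n'/2\rfloor$ of these fields have spread at least $n^{1/s-\varepsilon/2}$. Theorem \ref{mainRW} then gives $H(\alpha)\geq n^{\vartheta(d)-\varepsilon}$. For bounded $n'$, the inequality $H(\alpha)\geq1$ suffices.
\end{proof}

\subsection{Many independent fields}

Let $d\geq3$. We have to show that the count $X^s$ is attained by linearly disjoint fields. The group $S_d$ has a unique minimal normal subgroup $P$, which is the Klein four-group for $d=4$ and $A_d$ otherwise. It is transitive, and $[P,S_d]=P$. Let $K$ be a field of degree $d$ whose Galois closure $M$ has group $S_d$, and let $E(K)\subseteq M$ be the fixed field of the centralizer of $P$. So $E(K)$ is the quadratic resolvent field for $d=3$, the splitting field of the cubic resolvent for $d=4$, and $M$ for $d\geq5$.

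\begin{lemma}\label{indep}
If $K_1,\dots,K_n$ are such fields, with closures $M_i$, and the $E(K_i)$ are distinct, then the subgroup $\Gal(M_1\cdots M_n/\Q)$ of $S_d^n$ contains $P^n$.
\end{lemma}

\begin{proof}
Let $G$ be this group, and $P_i$ the copy of $P$ in $\Gal(M_i/\Q)$. Suppose that $M_1\subseteq M_2\cdots M_n$. Then $G$ has a normal series whose factors are normal subgroups of the groups $\Gal(M_i/\Q)$ with $i\geq2$. By the Jordan--H\"older theorem, the chief factor $P_1$ of $G$ is $G$-isomorphic to a chief factor of one of these groups. Comparing orders, we see that this factor is $P_i$. The kernels of the actions of $G$ on $P_1$ and $P_i$ then coincide, so $E(K_1)=E(K_i)$, a contradiction. Hence $\Gal(M_1\cdots M_n/M_2\cdots M_n)$ is a non-trivial normal subgroup of $S_d$, and it contains $P$. The same applies to the other indices.
\end{proof}

\begin{proposition}\label{many}
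For large $X$, there are $\gg_dX^s$ such fields $K$ with distinct $E(K)$, each generated by an algebraic integer whose conjugates have absolute value at most $2X$.
\end{proposition}

\begin{proof}
Consider the $\asymp X^{s+1}$ polynomials $f=x^d+a_1x^{d-1}+\dots+a_d\in\Z[x]$ with $|a_j|<X^j$. Their roots have absolute value at most $2X$. By a theorem of Bhargava, Shankar and Wang \cite[Theorem 1.1]{BSW}, the proportion of them with squarefree discriminant tends to a positive limit. The proportion with Galois group $S_d$ tends to $1$, by van der Waerden's argument \cite{vdW}, which only needs equidistribution modulo each fixed integer. By weighted homogeneity, the proportion with $|\operatorname{disc}f|<cX^{d(d-1)}$ is small if $c$ is small. We keep the $\gg X^{s+1}$ polynomials with group $S_d$ and squarefree discriminant of size at least $cX^{d(d-1)}$. A root of such a polynomial generates the maximal order of its field.

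We use the following observation. Let $\theta$ be an algebraic integer of degree $m\geq3$, with conjugates $O(Y)$ and discriminant $\gg Y^{m(m-1)}$ in absolute value. Let $\theta'=\sum_{j<m}x_j\theta^j$ be another generator of $\Z[\theta]$ with conjugates $O(Y)$. Cramer's rule for the Vandermonde matrix of $\theta/Y$ gives $x_j\ll Y^{1-j}$. So, for large $Y$,
\begin{equation}\label{rigid}
\theta'=\pm\theta+x_0\quad\text{with }x_0\in\Z,\ x_0\ll Y.
\end{equation}
With $Y=X$, this shows that each field arises from $O(X)$ polynomials. We keep one polynomial for each isomorphism class, and $\gg X^s$ remain. For $d\geq5$ we are done, since a Galois closure contains $O(1)$ of these classes.

For $d=3,4$, we show that only $o(X^s)$ pairs $f\neq f'$ have the same field $E$; deleting them completes the proof. Put $g(x)\coloneqq d^df((x-a_1)/d)$, and define $g'$ from $f'$ in the same way. Since the fields are not isomorphic, $g'(x)\neq\pm g(\pm x)$.

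\emph{The case $d=3$}, $s=5$. Here $g=x^3+ax+b$ with $a\ll X^2$. Squarefree discriminants that define the same quadratic field are equal, so $27(b^2-b'^2)=4(a'^3-a^3)$, and necessarily $a\neq a'$. By the divisor bound, there are $O(X^{4+o(1)})$ solutions.

\emph{The case $d=4$}, $s=9$. Here $g=x^4+ax^2+bx+c$ with $a\ll X^2$, $b\ll X^3$ and $c\ll X^4$. Its invariants are $I=a^2+12c$ and $J=6aI-8a^3-27b^2$. The cubic resolvent of $f$ has the same discriminant as $f$, so it defines a maximal order, and its roots are $O(X^2)$. Up to translation and a fixed scaling, it is $x^3-3Ix+J$. So \eqref{rigid} with $Y=X^2$ gives $I'=I$ and $J'=\pm J$, that is,
\[
27(b^2\mp b'^2)=6I(a\mp a')-8(a^3\mp a'^3).
\]
There are $O(X^8)$ triples $(a,a',I)$. Those with a non-zero right hand side give $O(X^{8+o(1)})$ solutions. Suppose that the right hand side vanishes. With the lower sign, $b=b'=0$, which gives $O(X^8)$ solutions. With the upper sign, $b'=\pm b$, so $a\neq a'$, and then $I$ is determined by $a$ and $a'$. This gives $O(X^7)$ solutions.
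\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{mainR}\textup{(2)}]
For $d\geq3$, Proposition \ref{many} allows us to choose, one after the other, fields $K_i=\Q(\theta_i)$ with distinct $E(K_i)$, where $\theta_i$ is integral with conjugates $O(i^{1/s})$. After replacing $\theta_i$ by $d\theta_i-\tr\theta_i$, it has trace zero. For $d=2$, let $\theta_i$ be the square root of the $i$-th prime, and $P=S_2$.

In all cases, the Galois group of the first $n$ fields contains $P^n$, which is transitive on $\prod\Omega_i$. So the $K_i$ are linearly disjoint. For $d\geq3$, the group $P^n$ lies in the commutator subgroup, which gives the disjointness from $\Q^{\ab}$.

Put $\alpha_n\coloneqq\theta_1+\dots+\theta_n$. If $\sum_i(\omega_i\theta_i-\omega_i'\theta_i)=0$, then averaging over all factors of $P^n$ but the $i$-th gives $\omega_i\theta_i=\omega'_i\theta_i$. So $\alpha_n$ has degree $d^n$. Under a random embedding, the $\theta_i$ are independent with mean zero. Since $\log^+x\leq\frac12\log(1+x^2)$, Jensen's inequality gives
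\begin{equation}\label{walk}
H(\alpha_n)^2\leq1+\E|\alpha_n|^2=1+\sum_{i\leq n}\E|\theta_i|^2.
\end{equation}
The right hand side is $O(n^{1+2/s})$ for $d\geq3$, and $O(n^2\log n)$ for $d=2$.
\end{proof}

\section{Tame cyclic extensions; proof of Theorem \ref{mainBZ}}\label{secBZ}

Write $\mathcal A\coloneqq K^{(d)}_{\ab}$ and $m\coloneqq[K:\Q]$. The prime powers that divide $e$ are exactly those up to $d$. So $\mathcal A$ is the maximal abelian extension of $K$ of exponent dividing $e$, and it contains $\mu_e$. Implied constants now depend on $K$ and $d$.

\subsection{Separating the primes}

For a prime $\p$ of $K$, put $e_\p\coloneqq\gcd(e,\Nm\p-1)$.

\begin{lemma}\label{cft}
There are a number field $k$ with $K(\mu_e)\subseteq k\subset\mathcal A$, and a finite set $S'$ of primes of $K$, containing those that divide $e$ or ramify in $k$, such that $\mathcal A$ is a compositum of fields $K_\p$, for $\p\notin S'$, of the following kind: $K_\p/k$ is cyclic of degree $e_\p$, totally ramified above $\p$, and unramified at all other finite primes.
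\end{lemma}

\begin{proof}
Let $\mathcal X$ be the group of continuous characters $\Gal(\mathcal A/K)\to\Z/e$, and let $U_\p$ be the group of local units at $\p$. Class field theory gives a restriction map $\mathcal X\to\bigoplus_\p\Hom(U_\p,\Z/e)$. Its kernel is finite. Its cokernel is dual to a quotient of the finite group $\{x\in K^*\colon(x)\text{ is an }e\text{-th power}\}/K^{*e}$. So there is a finite set $S$, containing the primes above $e$, such that $\mathcal X\to\bigoplus_{\p\notin S}\Hom(U_\p,\Z/e)$ is surjective, with finite kernel $\mathcal X_S$. The summand at $\p$ is cyclic of order $e_\p$. Lift a generator to $\chi_\p\in\mathcal X$, and let $E_\p$ be the field cut out by $\chi_\p$. Then $e_\p\chi_\p\in\mathcal X_S$, and $\mathcal X$ is generated by $\mathcal X_S$ and the $\chi_\p$.

The decomposition groups in $\Gal(\mathcal A/K)$ are finite. So we can choose a finite subextension $k$ that contains $\mu_e$ and the field cut out by $\mathcal X_S$, and such that the primes above $S$ split completely in $\mathcal A/k$. Let $S'$ consist of $S$ and the primes that ramify in $k$, and enlarge $k$ by the $E_\p$ with $\p\in S'\setminus S$. The fields $K_\p\coloneqq kE_\p$ are as required.
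\end{proof}

We discard the $\p$ with $e_\p=1$. In view of their ramification, the $K_\p$ are linearly disjoint over $k$ and have pairwise coprime relative discriminants. Hence $R=\OO_L$ in Definition \ref{defset}, with $F=k$ and any finite set of these fields. So every element of $\mathcal A$ is admissible.

\subsection{The spread of a tame cyclic extension}

\begin{lemma}\label{tame}
We have $\lambda(K_\p)\gg(\Nm\p)^{\beta/m}$. If $e_\p=e$, there is a non-zero $r_\p\in\OO_{K_\p}$, on which $\Gal(K_\p/k)$ acts by a non-trivial character, all of whose conjugates are $O((\Nm\p)^{\beta/m})$.
\end{lemma}

\begin{proof}
Put $G\coloneqq\Gal(K_\p/k)$. For a prime $\mf Q$ of $K_\p$ above $\p$, with uniformizer $\pi$, the congruence $t_{\mf Q}(\sigma)\equiv\sigma\pi/\pi\bmod\mf Q$ defines an isomorphism $t_{\mf Q}\colon G\to\mu_{e_\p}$. Let $\psi$ be a non-trivial character of $G$. Write $\psi=t_{\mf Q}^{u(\mf Q)}$ with $0<u(\mf Q)<e_\p$, and put $\mf b_\psi\coloneqq\prod_{\mf Q\mid\p}\mf Q^{u(\mf Q)}$.

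The extension $K_\p/K$ is abelian. So if $g\in\Gal(K_\p/K)$ has image $a\in\Lambda$, then $t_{g\mf Q}=t_{\mf Q}^a$. These $g$ permute the primes $\mf Q$ transitively, and $\p\OO_{K_\p}=\prod\mf Q^{e_\p}$. Therefore, for any one $\mf Q$,
\begin{equation}\label{normb}
\nu(\mf b_\psi)=\frac{\log\Nm\p}{m}\cdot\frac1{\#\Lambda}\sum_{a\in\Lambda}\Big\{\frac{a\,u(\mf Q)}{e_\p}\Big\}\geq\frac\beta m\log\Nm\p.
\end{equation}
If $e_\p=e$, equality holds for a suitable $\psi$.

Let $r\neq0$ be an eigenvector for $\psi$. Its valuation at $\mf Q$ is congruent to $u(\mf Q)$ modulo $e_\p$, and the ideal $(r)$ is $G$-invariant. So $(r)=\mf c\,\mf b_\psi$ for a fractional ideal $\mf c$ of $k$, which is integral if $r$ is.

Now let $\theta\in\OO_{K_\p}\setminus k$. For some non-trivial $\psi$, the resolvent $\sum_\sigma\psi(\sigma)^{-1}(\sigma\theta-\theta)$ is a non-zero integral eigenvector. By \eqref{normb}, it has a conjugate of absolute value at least $(\Nm\p)^{\beta/m}$. This proves the first claim.

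For the second, choose $\psi$ with equality in \eqref{normb}, and any eigenvector $r\neq0$. The absolute value of $r$ at an embedding depends only on the restriction of that embedding to $k$. By Minkowski's theorem in $k$, there is a non-zero $x\in\mf c^{-1}$ such that all conjugates of $r_\p\coloneqq xr$ are $O(\exp\nu(\mf b_\psi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainBZ}]
If $[K(\alpha):K]\geq D$, then $\alpha$ depends on at least $2n$ of the fields $K_\p$, where $n\coloneqq\lfloor\log(D/[k:K])/(2\log e)\rfloor$. At most $mx$ primes have norm up to $x$, so at least $n$ of these $\p$ have $\Nm\p\geq n/m$. By Lemma \ref{tame}, Theorem \ref{mainRW} applies for large $D$ with any fixed $0<\kappa<\beta/m$. Since $\log n\sim\log\log D$, this gives the lower bound.

For the upper bound, let $n\coloneqq\lceil\log_2D\rceil$, and consider the first $n$ primes $\p\notin S'$ with $\Nm\p\equiv1\bmod e$. By Chebotarev's theorem, their norms are $O(n\log n)$. Let $\alpha$ be the sum of the corresponding $r_\p$. These are eigenvectors for distinct characters of $\prod\Gal(K_\p/k)$, so an element of this group that fixes $\alpha$ fixes each of them. Hence $[k(\alpha):k]\geq2^n\geq D$. Over each embedding of $k$, the $r_\p$ are independent with mean zero. As in \eqref{walk}, we get $H(\alpha)\ll n^{1/2}(n\log n)^{\beta/m}$.
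\end{proof}

\section{Some open problems}\label{open}

\begin{enumerate}
\item Can one take $\varepsilon=0$ in Theorem \ref{mainR}? Our proof loses in Proposition \ref{smooth}, and again because the block has bounded size.
\item Is a number that nearly attains the bound of Theorem \ref{mainRW} a quotient of two linear forms in most of the fields on which it depends?
\item Does Theorem \ref{mainR} hold for the full ring of integers of $L_0K_1K_2\cdots$? When the fields share ramified primes, this ring is larger than $\mathcal R$, and \eqref{denom} fails. This is what separates our method from the question of Bombieri and Zannier on $\Q^{(3)}$.
\end{enumerate}

\end{document}
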